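\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[body={14cm,22cm}]{geometry}
\usepackage{mathtools, amssymb, amsthm, mathrsfs, enumitem, hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\La}{L^{\mathrm{a}}}
\newcommand{\LLa}{\LL^{\mathrm{a}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of the integrality of twisted $L$-values\\ of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Wiersema and Wuthrich proved that the algebraic $L$-value $\LL(E,\chi)$ of an
  elliptic curve $E/\QQ$ twisted by a non-trivial Dirichlet character is integral,
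  under hypotheses on a Manin constant and on the conductor of $\chi$.
  We prove both parts of their theorem by one short argument, with no separate
  treatment of the prime~$2$. It rests on the fact that the two periods generate
  the kernel and the image of the trace on the N\'eron lattice.
  We also recover their finer theorem on non-integral values, without using the
  classification of rational isogenies.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider an elliptic curve $E/\QQ$ of conductor $N$, with newform
$f=\sum a_nq^n$, and a non-trivial primitive Dirichlet character $\chi$.
Dividing $L(E,\chi,1)$ by a period and a Gauss sum gives an algebraic number, by
the work of Manin~\cite{manin} and Drinfeld~\cite{drinfeld}.
After results on the denominators by Stevens~\cite{stevens89} and
Wuthrich~\cite{wuthrich}, Wiersema and Wuthrich~\cite{ww} showed that this number
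is usually an algebraic integer. The purpose of this note is to give a simpler
proof of their theorem.

We need some notation. Let $m\geq 3$ be the conductor of $\chi$, let $d$ be its
order, and put $\epsilon=\chi(-1)$ and
$G(\chi)=\sum_{a\bmod m}\chi(a)e^{2\pi i a/m}$.
Let $\Lambda$ be the period lattice of a N\'eron differential $\omega$ on $E$.
Put $\Omega_+=\int_{E(\RR)}|\omega|$, and let $\Omega_-\in i\RR_{>0}$ be the
generator of $\Lambda\cap i\RR$.
We write $L(E,\chi,s)$ for the motivic $L$-function, recalled in
Section~\ref{euler_sec}. Up to finitely many Euler factors it is equal to
$\La(E,\bar\chi,s)=\sum\bar\chi(n)\,a_n\,n^{-s}$.
The two algebraic $L$-values are\footnote{Formula~(1) of~\cite{ww} is printed
with $G(\chi)$ in the denominator. The Gauss sum has to be that of the character
in the Dirichlet series, and our normalisation is the one used in the proof there,
which identifies $\LL$ with $\LLa$. The opposite convention for $L(E,\chi,s)$,
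used in~\cite{angdinata}, only exchanges $\chi$ and $\bar\chi$.
All references to~\cite{ww} follow the arXiv version.}
\[
  \LL(E,\chi)=\frac{m\cdot L(E,\chi,1)}{G(\bar\chi)\cdot\Omega_\epsilon}
  \qquad\text{and}\qquad
  \LLa(E,\chi)=\frac{m\cdot\La(E,\bar\chi,1)}{G(\bar\chi)\cdot\Omega_\epsilon}.
\]
In the semistable case no condition on $m$ is needed.

\begin{thm}[{\cite[Theorem~1]{ww}}]\label{semistable_thm}
  If $E$ is semistable and $X_0$-optimal, then $\LL(E,\chi)$ lies in
  $\ZZ[\zeta_d]$.
\end{thm}

For $j\in\{0,1\}$, let $\varphi_j\colon X_j(N)\to E$ be a modular parametrisation
of minimal degree sending $\infty$ to $O$. The Manin constant $c_j$ is given by
$\varphi_j^*\,\omega=c_j\cdot 2\pi i f(\tau)\,d\tau$, with the sign of
$\varphi_j$ chosen to make it positive. Here is the main theorem.

\begin{thm}[{\cite[Theorem~2]{ww}}]\label{main_thm}
  The value $\LL(E,\chi)$ lies in $\ZZ[\zeta_d]$ in each of the following cases:
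  \begin{enumerate}[label=\alph*)]
    \item $c_1=1$ and $E$ has good reduction at every prime dividing $m$;
    \item $c_0=1$ and $E$ has good or multiplicative reduction at every prime
      dividing $m$.
  \end{enumerate}
\end{thm}

Manin conjectured that $c_0=1$ for $X_0$-optimal curves, and Stevens that $c_1=1$
for all curves. A proof of both conjectures is given in a recent preprint of Chi,
Liu and Nie~\cite{cln}. We do not use it.

As in earlier work, we start from Birch's formula, which expresses $\LLa(E,\chi)$
through modular symbols $\lambda(a/m)$, and we pair $a$ with $-a$.
The method of \cite[Lemmas~4--6, Propositions~7 and~8]{ww} is to replace these
symbols by corrected ones that lie in $\Lambda$ and are compatible with complex
conjugation. This calls for auxiliary cusps, chosen differently on $X_0(N)$ and
$X_1(N)$, and it leaves two exceptional cases for even $m$, one of which is
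settled with a Hecke operator.
Angdinata~\cite[Section~3]{angdinata} gives a concise account of the method on
$X_0(N)$ for even $\chi$ of conductor prime to $N$, where the cusp $0$ is the only
auxiliary cusp. Bullach and Honnor~\cite[Appendix~A]{bh} follow
\cite{stevens89} and~\cite{ww} to treat Mazur--Tate elements.

Our observation is that no corrected symbols are needed. Under either hypothesis of
Theorem~\ref{main_thm}, the numbers $\lambda(a/m)$ are all congruent modulo
$\Lambda$. For odd $\chi$, each pair of terms then already gives an element of the
\emph{kernel} of the trace $z\mapsto z+\bar z$ on $\Lambda$, which is
$\Omega_-\ZZ$. For even $\chi$, the pairs are congruent to one another modulo the
\emph{image} of the trace, which is $\Omega_+\ZZ$, and the character sum removes
their common part. It never matters whether the common class of the $\lambda(a/m)$
contains a real number. In general it does not: Example~1 is an instance of
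part~b) in which corrected symbols with the two properties above do not exist.

\subsubsection*{Overview}
Sections~\ref{trace_sec} and~\ref{euler_sec} contain the entire proof of
Theorems~\ref{semistable_thm} and~\ref{main_thm}.
The rest is a supplement, showing that the finer results are not lost.
Section~\ref{general_sec} extends the argument to general conductors,
Section~\ref{tors_sec} deduces Theorem~17 of~\cite{ww}, and
Section~\ref{ex_sec} gives examples.

\section{Integrality using the trace on the N\'eron lattice}\label{trace_sec}

The lattice $\Lambda$ has a basis formed by $\Omega_-$ together with
$\frac12\Omega_+$ if $E(\RR)$ has two components, and with
$\frac12(\Omega_++\Omega_-)$ if it has one. Hence
\begin{equation}\label{trace_eq}
  \{z\in\Lambda \mid z+\bar z=0\}=\Omega_-\,\ZZ
  \qquad\text{and}\qquad
  \{z+\bar z \mid z\in\Lambda\}=\Omega_+\,\ZZ.
\end{equation}
The modular symbol of $r\in\QQ$ is
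\[
  \lambda(r)=2\pi i\int_{i\infty}^{r}f(\tau)\,d\tau
            =2\pi\int_0^\infty f(r+iy)\,dy.
\]
It depends only on $r$ modulo $\ZZ$, and $\lambda(-r)=\overline{\lambda(r)}$
because the $a_n$ are real.
If $c_j=1$ and the cusps $r$ and $r'$ are $\Gamma_j(N)$-equivalent, then
$\lambda(r)-\lambda(r')\in\Lambda$, since $\varphi_j$ maps a path from $r'$ to $r$
to a loop in $E(\CC)$.

Let $U=(\ZZ/m\ZZ)^\times$. As $\chi$ is primitive, we have
$\sum_{a\in U}\chi(a)f(\tau+a/m)=G(\chi)\sum_n\bar\chi(n)a_nq^n$.
The Mellin transform at $s=1$ gives Birch's formula (compare \cite[(8.6)]{mtt}),
\[
  \sum_{a\in U}\chi(a)\,\lambda(a/m)=G(\chi)\,\La(E,\bar\chi,1).
\]
Since $m\geq3$, the classes $a$ and $-a$ are distinct. Pairing them and using
$G(\chi)G(\bar\chi)=\epsilon m$, we get
\begin{equation}\label{birch_eq}
  \epsilon\,\LLa(E,\chi)=\sum_{a\in U/\{\pm1\}}\chi(a)\,t(a),
  \qquad\text{where}\quad
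  t(a)=\frac{\lambda(a/m)+\epsilon\,\lambda(-a/m)}{\Omega_\epsilon}.
\end{equation}

The next lemma is a part of the classical description of the cusps
(see \cite[Proposition~2.2]{manin} and \cite[Section~2.2]{cremona}), and it is
quickly proved directly.

\begin{lem}\label{cusp_lem}
  Let $a$ and $h$ be integers prime to $m$. The cusps $a/m$ and $ah/m$ are
  $\Gamma_1(N)$-equivalent if $N\mid h-1$, and $\Gamma_0(N)$-equivalent if
  $N\mid m(h-1)$.
\end{lem}
\begin{proof}
  Choose integers $u$ and $v$ with $ahu-mv=1$. Both
  \[
    A=\begin{pmatrix} ah & v\\ m & u\end{pmatrix}
    \qquad\text{and}\qquad
    B=\begin{pmatrix} a & v\\ m & hu\end{pmatrix}
  \]
  lie in $\SL_2(\ZZ)$, and $AB^{-1}$ sends $a/m$ to $ah/m$.
  If $N\mid h-1$, then $A\equiv B\pmod N$, which proves the first claim.
  The lower left entry of $AB^{-1}$ is $um(h-1)$, which proves the second.
\end{proof}

\begin{prop}\label{main_prop}
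  In both cases of Theorem~\ref{main_thm}, we have $\LLa(E,\chi)\in\ZZ[\zeta_d]$.
\end{prop}
\begin{proof}
  Put $M=N/\gcd(m,N)$, so that $M=N$ in case~a).
  No prime dividing $m$ divides $N$ twice, so $M$ is prime to $m$ and every class
  in $U$ contains an integer $h\equiv1\pmod M$.
  By Lemma~\ref{cusp_lem}, the cusp $h/m$ is equivalent to $1/m$, under
  $\Gamma_1(N)$ in case~a) and under $\Gamma_0(N)$ in case~b).
  Thus the numbers $\lambda(a/m)$ for $a\in U$ are all congruent modulo $\Lambda$.

  Suppose that $\chi$ is odd. Then $\lambda(a/m)-\lambda(-a/m)$ is an element of
  $\Lambda$ of trace zero. By~\eqref{trace_eq}, every $t(a)$ in~\eqref{birch_eq}
  is an integer.

  Suppose that $\chi$ is even. Then its sum over $U/\{\pm1\}$ vanishes, so we may
  replace $t(a)$ by $t(a)-t(1)$ in~\eqref{birch_eq}. This difference equals
  $(z+\bar z)/\Omega_+$ for $z=\lambda(a/m)-\lambda(1/m)\in\Lambda$.
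  By~\eqref{trace_eq}, it is an integer.
\end{proof}

\section{Comparison of the Euler factors}\label{euler_sec}

Regard $\chi$ as a Galois character, with $\chi(\Fr_p)=\chi(p)$ for an arithmetic
Frobenius element at $p\nmid m$. By definition, the Euler factor of $L(E,\chi,s)$
at a prime $p$ is
\[
  \det\bigl(1-\Fr_p^{-1}p^{-s}\bigm|(V\otimes\chi)^{I_p}\bigr)^{-1},
\]
where $I_p$ is the inertia group and $V$ is the dual of
$T_\ell E\otimes\overline{\QQ}_\ell$ for a prime $\ell\neq p$.
Omitting $\chi$ gives the Euler factor of $L(E,s)=\sum a_nn^{-s}$.
We include the standard comparison with $\La$.

\begin{lem}\label{euler_lem}
  If no prime of additive reduction divides $m$, then
  $L(E,\chi,s)=\La(E,\bar\chi,s)$.
\end{lem}
\begin{proof}
  If $p\nmid m$, then $(V\otimes\chi)^{I_p}=V^{I_p}\otimes\chi$. So on both sides
  the factor at $p$ is that of $L(E,s)$ with $p^{-s}$ replaced by
  $\bar\chi(p)p^{-s}$.
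  If $p\mid m$, choose $g\in I_p$ with $\chi(g)\neq1$.
  As the reduction is good or multiplicative, $g$ is unipotent on $V$, so its only
  eigenvalue on $V\otimes\chi$ is $\chi(g)$.
  Hence $(V\otimes\chi)^{I_p}=0$ and both factors are~$1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{semistable_thm} and~\ref{main_thm}]
  Proposition~\ref{main_prop} and Lemma~\ref{euler_lem} give
  Theorem~\ref{main_thm}. Part~b) gives Theorem~\ref{semistable_thm}, by
  \v{C}esnavi\v{c}ius's theorem~\cite{ces} that $c_0=1$ for every semistable
  $X_0$-optimal curve.
\end{proof}

Running the argument with $c_j\lambda$ in place of $\lambda$ shows, with no
assumption on the Manin constants, that $c_1\LL(E,\chi)$ is integral for $m$ as
in~a), and that $c_0\LL(E,\chi)$ is integral for $m$ as in~b).

\section{Integrality for general conductors}\label{general_sec}

For arbitrary $m$, the numbers $\lambda(a/m)$ may fall into several classes modulo
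$\Lambda$. We then work coset by coset, as in the proof of
\cite[Proposition~10]{ww}, which builds on \cite[Section~3]{stevens89}.
The last step of that proof contains, for non-rectangular lattices, the remark
about odd characters that we used above. Consider the subgroup
\[
  H=\bigl\{h\in U \bigm|
     \lambda(ah/m)-\lambda(a/m)\in\Lambda\text{ for all }a\in U\bigr\}.
\]

\begin{prop}\label{h_prop}
  If $\chi$ is non-trivial on $H$, then $\LLa(E,\chi)\in\ZZ[\zeta_d]$.
\end{prop}
\begin{proof}
  If $\chi$ is odd and $-1\in H$, then every $t(a)$ is an integer, as before.
  Otherwise $\chi$ defines a non-trivial character of $H/(H\cap\{\pm1\})$, so its
  sum over a set $S\subset H$ of representatives is zero.
  The set $S$ maps bijectively onto a subgroup of $U/\{\pm1\}$, and the coset of
  $a$ contributes
  \[
    \sum_{h\in S}\chi(ah)\,t(ah)=\sum_{h\in S}\chi(ah)\,\bigl(t(ah)-t(a)\bigr)
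  \]
  to~\eqref{birch_eq}. Each difference has the form
  $(z+\epsilon\bar z)/\Omega_\epsilon$ with $z\in\Lambda$, and so is an integer
  by~\eqref{trace_eq}.
\end{proof}

This yields Propositions~7 and~8 of~\cite{ww} together.

\begin{cor}\label{cond_cor}
  If $c_1=1$ and $m\nmid N$, or if $c_0=1$ and $m^2\nmid N$, then
  $\LLa(E,\chi)\in\ZZ[\zeta_d]$.
\end{cor}
\begin{proof}
  Take $M=N$ in the first case and $M=N/\gcd(m,N)$ in the second; then $m\nmid M$.
  Being primitive, $\chi$ is non-trivial on some class in $U$ that is $1$ modulo
  $\gcd(m,M)$. This class contains an integer $h\equiv1\pmod M$, so it lies in $H$
  by Lemma~\ref{cusp_lem}.
\end{proof}

\section{Torsion points and isogenies}\label{tors_sec}

Let $K_\chi$ be the abelian field cut out by $\chi$. We show that a non-integral
value produces a torsion point, as in \cite[Section~3]{ww}, and then we obtain
isogenies from this point.

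We take the model of $X_1(N)$ over $\QQ$ whose functions are those with rational
$q$-expansion at $\infty$; on it $\varphi_1$ is defined over $\QQ$.
For coprime integers $x$ and $y$, the cusp $x/y$ depends only on $(x,y)$ modulo
$N$, and we denote it by $[x,y]$. We quote two classical results.
First, the difference of two cusps has finite order in the
Jacobian~\cite{manin, drinfeld}.
Secondly, the cusps are defined over $\QQ(\zeta_N)$, and the automorphism
$\sigma_h\colon\zeta_N\mapsto\zeta_N^h$ sends $[x,y]$ to $[x,h^{-1}y]$; see
\cite[Theorem~1.3.1]{stevens82}.

\begin{lem}\label{point_lem}
  If $c_1=1$ and $\LLa(E,\chi)\notin\ZZ[\zeta_d]$, then $E$ has a torsion point
  $Q$ with $K_\chi\subset\QQ(Q)\subset\QQ(\zeta_m)$.
\end{lem}
\begin{proof}
  By Corollary~\ref{cond_cor}, we have $m\mid N$.
  For $a\in U$, consider the torsion point $Q_a=\varphi_1(a/m)-\varphi_1(0)$.
  In $\CC/\Lambda$ it is the class of $\lambda(a/m)-\lambda(0)$.
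  Given $h$ prime to $N$, choose $\gamma\in\Gamma_0(N)$ congruent to
  $\operatorname{diag}(h,h^{-1})$ modulo $N$.
  Then $\sigma_h[ah,m]=\gamma[a,m]$ and $\sigma_h[0,1]=\gamma[0,1]$.
  Since $f(\tau)\,d\tau$ is invariant under $\gamma$, we find
  \[
    \sigma_h(Q_{ah})=Q_a.
  \]
  So the $Q_a$ are the conjugates of $Q=Q_1$, and they are defined over
  $\QQ(\zeta_m)$. If $\sigma_h$ fixes $Q$, then it fixes all of them, the Galois
  group being abelian. Then $h\in H$, and $\chi(h)=1$ by
  Proposition~\ref{h_prop}. Hence $K_\chi\subset\QQ(Q)$.
\end{proof}

The next lemma takes the place of \cite[Section~4]{ww}, which relies on Kenku's
classification of rational isogenies. The eigenspaces of complex conjugation are
used there too, in the proof of Lemma~12.

\begin{lem}\label{circle_lem}
  Let $Q$ be a torsion point of $E$ defined over an abelian extension of $\QQ$,
  and let $\bar Q$ be its complex conjugate. Then each of $Q+\bar Q$ and
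  $Q-\bar Q$ generates a Galois-stable subgroup.
\end{lem}
\begin{proof}
  As the extension is abelian, every Galois conjugate of $Q+\bar Q$ has the form
  $P+\bar P$. These conjugates all have the same order, and they lie on the image
  of $\RR$ in $\CC/\Lambda$. This image is a circle group, which has only one
  subgroup of each finite order. For $Q-\bar Q$, use the image of $i\RR$.
\end{proof}

\begin{thm}[{\cite[Theorem~17]{ww}}]
  Suppose that $c_1=1$ and that $\LLa(E,\chi)$ does not lie in $\ZZ[\zeta_d]$.
  Then
  \begin{enumerate}[label=(\roman*)]
    \item $m\mid N$, and even $m^2\mid N$ if $c_0=1$;
    \item $E$ has a cyclic isogeny of degree greater than $1$ over $\QQ$, or its
      minimal discriminant $\Delta$ is a square;
    \item $K_\chi$ lies in the field generated by the kernels of the cyclic
      isogenies from $E$ over $\QQ$ and by the points of $2$-power order in
      $E(\QQ^{\mathrm{ab}})$.
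  \end{enumerate}
\end{thm}
\begin{proof}
  Part~(i) is Corollary~\ref{cond_cor}. Take $Q$ as in Lemma~\ref{point_lem}; it
  is non-zero because $K_\chi\neq\QQ$. By Lemma~\ref{circle_lem}, each summand in
  \[
    2Q=(Q+\bar Q)+(Q-\bar Q)
  \]
  generates the kernel of a cyclic isogeny over $\QQ$. Now $Q$ is the sum of a
  multiple of $2Q$ and a point of $2$-power order in $\langle Q\rangle$, which
  proves~(iii).

  If $E$ has no isogeny as in~(ii), both summands vanish and $Q$ has order~$2$.
  The $2$-division cubic is then irreducible, and its root $x(Q)$ generates an
  abelian field. Its Galois group is therefore cyclic of order~$3$, and its
  discriminant $16\Delta$ is a square.
\end{proof}

\section{Examples}\label{ex_sec}

\begin{enumerate}[label=\textbf{Example~\arabic*}:, wide, labelindent=0pt]
\item
Take $E=X_0(15)$, for which $c_0=1$, and the odd character $\chi$ of
conductor~$3$. The lines $\re\tau=0$ and $\re\tau=\frac12$ give two paths in
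$E(\RR)$. They leave $\infty$ in opposite directions, meet no cusp on the way, and
both end at the cusp $0$, which is equivalent to $\frac12$.
So they cover the identity component, and the real cusp $\frac13$ lies on a second
component. (See~\cite{snowden} for the real components of modular curves in
general.) It follows that $\Lambda$ is rectangular and that
$\lambda(\frac13)\in\RR+(\frac12+\ZZ)\,\Omega_-$.
Hence $\LL(E,\chi)=-t(1)$ is an \emph{odd} integer.

If the symbols $\lambda(\pm\frac13)$ could be replaced in Birch's formula by
conjugate elements $\mu$ and $\bar\mu$ of $\Lambda$, then
$\LL(E,\chi)=(\bar\mu-\mu)/\Omega_-$ would be even. So no choice of auxiliary
cusps produces such elements. In particular \cite[Lemma~4]{ww}, whose auxiliary
cusp is $0$ here, does not hold as stated in this case. One can cover it by the
Galois argument of \cite[Proposition~10]{ww} applied to $\varphi_0$.
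In Proposition~\ref{main_prop} it needs no special attention.

\item
The computations in~\cite{ww} show that neither condition on $m$ in
Theorem~\ref{main_thm} can be omitted. The curve 11a3 has $c_1=1$, but its values
at the characters of order $5$ and conductor $11$ are not integral.
The curve 27a1 has $c_0=1$, but its value at the character of conductor $3$ has
denominator~$3$.
\end{enumerate}

\end{document}
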